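\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\om}{\omega}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rc}{\check R}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sz}{\mathbb{S}^{(m)}_{z,\omega}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf Cayley--Klein Lie Bialgebras in Any Dimension:\\[6pt]
Real Structures and Noncommutative Spaces to All Orders}
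\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gutierrez-Sagredo and Herranz found 63 real Lie bialgebras in the Cayley--Klein (CK)
family $\so_\om(5)$, together with their noncommutative spaces of points, lines,
2-planes and 3-hyperplanes at first order. We treat $\so_\om(N+1)$ for every $N\ge3$
and to all orders. First, we determine exactly which CK algebras have a real
non-triangular $r$-matrix making all $N$ isotropy subalgebras coisotropic. This shows
that the number 63 is optimal and that, for the semisimple algebras, the $r$-matrix is
unique up to scale and signs. Second, in all these cases we quantize the $N$
homogeneous spaces by a single set of quadratic relations in closed form. We prove
that they define flat deformations, which are coideal subalgebras of the quantum CK
group. When some curvature vanishes, the exact relations are the classical equations
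and Poisson brackets with symmetrized products, and the deformation parameter may be
any real number. Kinematical applications include the space-like deformation of the
space of anti-de Sitter worldlines.
\end{abstract}

\noindent MSC: 17B37; 17B62; 14M17; 81R60

\smallskip
\noindent KEYWORDS: Cayley--Klein geometries; classical $r$-matrices; contractions;
reflection equation; quantum homogeneous spaces

\tableofcontents

\section{Introduction}

The projective metrics of Cayley and Klein give rise to $3^N$ geometries in dimension
$N$ \cite{Som}. Their motion algebras $\so_\om(N+1)$ depend on real parameters
$\om=(\om_1,\dots,\om_N)$, each of which can be scaled to $+1$, $0$ or $-1$. Every such
Cayley--Klein (CK) geometry has $N$ symmetric homogeneous spaces
$\mathbb S^{(m)}_\om$, whose elements are points ($m=1$), lines ($m=2$), and so on up
to hyperplanes ($m=N$). The parameter $\om_m$ governs the curvature of the $m$-th space
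\cite{SH}. For $N=4$ the family contains the (anti-)de Sitter, Poincar\'e, Newtonian
and Carrollian geometries.

The Drinfel'd--Jimbo $r$-matrix was contracted to the CK algebras with $N\le4$ in
\cite{LBC}. Gutierrez-Sagredo and Herranz \cite{GH} showed that for $N=4$ the result is
real in 63 of the 81 cases and that the four isotropy subalgebras are coisotropic. They
deduced the four noncommutative spaces at first order in the coordinates. This leaves
open whether another $r$-matrix could serve for the remaining 18 geometries, what the
spaces are beyond first order, and what happens for other $N$.

Several parts of the quantum picture are known. Gromov, Kostyakov and Kuratov
\cite{GKK,GK1} defined quantum CK groups for all $N$ by rescaling the
Faddeev--Reshetikhin--Takhtajan (FRT) relations \cite{FRT} with nilpotent units. The
associated quantum spheres, which correspond to $m=1$, appear in \cite{GK2,Gr}, and the
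$\kappa$-(anti-)de Sitter spacetime in \cite{kAdS}. In $(3+1)$ dimensions, spaces of
lines have been quantized for the $\kappa$-Poincar\'e groups \cite{BGH1,BGH2} and for
their Galilean and Carrollian limits \cite{BGGH}. For the uncontracted orthogonal
groups, quantum symmetric spaces come from solutions of the reflection equation
\cite{NS,AM}. That equation is written with the $R$-matrix, which diverges under the CK
contractions (see \cite{LBC} for its classical limit). To our knowledge, there is no
construction covering all the spaces of a general CK geometry.

The present paper has two main parts.

\begin{enumerate}
\item In Section~\ref{s4} we prove that a real non-triangular $r$-matrix with all $N$
isotropy subalgebras coisotropic exists if and only if
\begin{equation}\label{adm}
\pi_k:=\prod_{j=1}^k\om_j\,\om_{N+1-j}\ \ge\ 0,\qquad
1\le k\le \ell:=\lfloor N/2\rfloor-1 .
\end{equation}
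No ansatz is made for the $r$-matrix. For $N=4$ this gives precisely the 63 cases of
\cite{GH} (Theorem~\ref{T1}).

\item In Section~\ref{s5} we quantize all $N$ spaces for every $\om$ satisfying
\eqref{adm}. We prove that the resulting algebras, and the quantum group, are flat, so
that no hidden relations arise in the contractions (Theorem~\ref{T2}). In the
non-semisimple cases we show that symmetrizing the classical formulas gives the exact
quantization (Theorem~\ref{T3}).
\end{enumerate}

Our quantum group is a real version of that of \cite{GKK,GK1}, and we do not claim it
as new. The reflection matrices are of the known type \cite{NS,AM}, and their use to
embed an orbit into a quantum group follows \cite{DM}. What makes the contractions
possible is a rewriting of the reflection equation in terms of
$\frac12(R+R_{21}^{-1})$, a matrix in the spirit of Drinfel'd's unitarized $R$-matrix,
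which is real and survives every contraction. This is done in Section~\ref{s3}, after
the preliminaries of Section~\ref{s2}. Examples are given in Section~\ref{s6} and open
problems in Section~\ref{s7}.

\section{Fundamentals on Cayley--Klein Geometries}\label{s2}

\subsection{Lie Algebras and Lie Bialgebras}

Let $N\ge3$ and $n=N+1$. Indices run over $0,\dots,N$, and $a'=N-a$. Put
$\om_{ab}=\om_{ba}=\om_{a+1}\cdots\om_b$ for $a\le b$, so that $\om_{aa}=1$. The algebra
$\mathfrak g=\so_\om(N+1)$ has the basis $J_{ab}$ $(a<b)$ and the non-zero brackets
\begin{equation}\label{CK}
[J_{ab},J_{ac}]=\om_{ab}J_{bc},\qquad [J_{ab},J_{bc}]=-J_{ac},\qquad
[J_{ac},J_{bc}]=\om_{bc}J_{ab},\qquad a<b<c .
\end{equation}
We say that $(a,b)$ \emph{crosses} $m$ if $\min(a,b)<m\le\max(a,b)$. The generators
that cross $m$ span $\ft^{(m)}$. The others span the isotropy subalgebra $\hh^{(m)}$ of
$\mathbb S^{(m)}_\om$.

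Wedge products are alternating sums without numerical factors. Let $Y_i$ be a basis of
$\mathfrak g$ with dual basis $\xi^i$. For
$r=\sum r^{ij}Y_i\otimes Y_j\in\Lambda^2\mathfrak g$ put $r(\xi^i)=\sum_jr^{ij}Y_j$. The
Schouten bracket is
\begin{equation}\label{Sch}
[[r,r]]=\sum_{i<k}[Y_i,Y_k]\wedge r(\xi^i)\wedge r(\xi^k).
\end{equation}
We call $r$ an \emph{$r$-matrix} if $[[r,r]]$ is invariant, and \emph{non-triangular}
if moreover $[[r,r]]\neq0$. The cocommutator is $\delta(Y)=[Y\otimes1+1\otimes Y,r]$.
Adding an invariant bivector to $r$ changes neither $\delta$ nor $[[r,r]]$. A
subalgebra $\hh$ is \emph{coisotropic} if $\delta(\hh)\subset\hh\wedge\mathfrak g$. Its
annihilator $\hh_\perp\subset\mathfrak g^*$ is then a Lie subalgebra, which is the
first-order noncommutative space of \cite{GH}.

A pair $(\om,\eta)$ is \emph{admissible} if \eqref{adm} holds and
$\eta_0=1,\eta_1,\dots,\eta_\ell$ are real numbers with $\eta_k^2=\pi_k$.

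\subsection{Groups and Homogeneous Spaces}

Let $s_1,\dots,s_N$ be indeterminates and $s_{ab}=s_{ba}=s_{a+1}\cdots s_b$. Setting
$\om_m=s_m^2$ and $\eta_k=s_{0N}/s_{kk'}$, we obtain a subring
\[
B=\mathbb R[\om_1,\dots,\om_N,\eta_1,\dots,\eta_\ell]\subset\mathbb R[s_1,\dots,s_N].
\]
Every admissible pair arises from complex values of the $s_m$, by choosing the signs of
$s_1,\dots,s_\ell$ in turn. It therefore defines a homomorphism $B\to\mathbb R$. A
subscript $\om$ will indicate this specialization.

Let $e_{ab}$ be the matrix units in the Cartesian basis $e_0,\dots,e_N$, and let
$E_{ab}=s_{ab}e_{ab}$. Then
\[
E_{ab}E_{cd}=\delta_{bc}\,\frac{s_{ab}s_{bd}}{s_{ad}}\,E_{ad},\qquad E_{ab}^t=E_{ba},
\qquad \tr E_{ab}=\delta_{ab},
\]
and the fraction is a monomial in the $\om_m$. So the $E_{ab}$ form a basis of a
$B$-algebra $A$, in which $J_{ab}=E_{ba}-E_{ab}$ satisfy \eqref{CK}. \emph{In the CK
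setting, the entries of a matrix are its coefficients in the basis $E_{ab}$}, and
equations in $A$ or $A\otimes A$ are read coefficient by coefficient.

The full CK group is $G=\{T\in A:\ T^tT=TT^t=1\}$, with Lie algebra $\mathfrak g$. Fix
$1\le m\le N$ and set
\[
\nu=m-\frac n2,\qquad \Theta=\sum_{a<m}E_{aa}-\sum_{a\ge m}E_{aa}.
\]
The stabilizer of $\Theta$ under conjugation has Lie algebra $\hh^{(m)}$. Define
$M^{(m)}_\om\subset A_\om$ by $X=X^t$, $X^2=1$, $\tr X=2\nu$ and
\begin{equation}\label{ptr}
\sum_{a<j}X_{aa}=\sum_{a<j}\Theta_{aa}\qquad\text{for each $j$ with }\om_j=0 .
\end{equation}
We write $\OO(\cdot)$ for algebras of polynomial functions.

\begin{lemma}\label{L1}
The algebra $\OO(G)$ is flat over $B$. The scheme $M^{(m)}_\om$ is smooth, and its
complex points form the orbit of $\Theta$. In particular $T\mapsto T\Theta T^{-1}$
induces an injection $\OO(M^{(m)}_\om)\to\OO(G_\om)$.
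\end{lemma}

\begin{proof}
We lift solutions along an ideal of square zero. If $T^tT=1+\epsilon$ with $\epsilon$
in the ideal, then $T(1-\epsilon/2)$ lies in $G$. If $X=X^t$ and $X^2=1+\epsilon$, then
$X(1-\epsilon/2)$ is a symmetric involution. Hence $G$ and the scheme of symmetric
involutions are smooth, and so flat, over $B$.

The algebra $A$ has the representation $E_{ab}\mapsto\om_{ab}e_{ab}$ for $a<b$,
$E_{ab}\mapsto e_{ab}$ for $a\ge b$. It is block triangular when $\om_j=0$. Thus
$\tr X$ and the sums \eqref{ptr} are traces of involutive matrices. They are locally
constant, and fixing them only selects components.

The $E_{ab}$ with $\om_{ab}=0$ span a nilpotent ideal of $A_\om\otimes\mathbb C$. The
others span a product of full matrix algebras. In each factor, symmetric involutions
with equal trace are orthogonally conjugate. So we may assume that a point $X$ of
$M^{(m)}_\om$ equals $\Theta$ modulo the ideal. Then $u=(1+X\Theta)/2$ is unipotent,
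$u\Theta=Xu$, and $u^tu$ commutes with $\Theta$. The element $u(u^tu)^{-1/2}$ of the
group carries $\Theta$ to $X$.
\end{proof}

Thus $M^{(m)}_\om$ is the algebraic model of $\mathbb S^{(m)}_\om$, with planes taken
without orientation.

\subsection{Flat Deformations}

Algebras over formal power series in $z$, and their tensor products, are $z$-adically
complete and separated, and ideals of relations are closed. Such an algebra $\mathcal A$
is a \emph{flat deformation} of $\mathcal A/z\mathcal A$ if it has no $z$-torsion. We
shall use the following standard observation several times.

\begin{lemma}\label{L2}
Let $f:\mathcal A\to\mathcal A'$ be a homomorphism that is injective modulo $z$. If
$\mathcal A'$ has no $z$-torsion, then $f$ is injective and $\mathcal A$ has no
$z$-torsion.
\end{lemma}

\begin{proof}
If $f(a)=0$, then $a=za_1$ and $zf(a_1)=0$, so $f(a_1)=0$. Iterating gives
$a\in\bigcap_pz^p\mathcal A=0$.
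\end{proof}

\section{The Drinfel'd--Jimbo Deformation of ${\rm O}(N+1)$}\label{s3}

In this section matrices have coefficients in $\mathbb C[[h]]$, with $q=e^{ih}$ and
$\lambda=q-q^{-1}$. Real and imaginary parts are taken in the basis $e_{ab}$, regarding
$h$ as real. The passage to the CK setting is the substitution \cite{LBC,GKK}
\begin{equation}\label{hz}
h=z\,s_{0N},\qquad h^2=z^2\,\om_1\cdots\om_N .
\end{equation}
Even power series in $h$ with real coefficients thus belong to $B[[z]]$.

\subsection{The $R$-matrix in the Cartesian Basis}

For $k<k'$ put $v_k=(e_k+ie_{k'})/\sqrt2$, $v_{k'}=(e_k-ie_{k'})/\sqrt2$ and
$\rho_k=-\rho_{k'}=\frac{N-1}2-k$. If $a=a'$, put $v_a=e_a$ and $\rho_a=0$. Let
$\varepsilon_{ab}$ be the matrix units in this basis, so that
$\varepsilon_{ab}^t=\varepsilon_{b'a'}$. Let $P$ be the flip, and define
\begin{gather*}
R=\sum_{a,b}q^{\delta_{ab}-\delta_{ab'}}\varepsilon_{aa}\otimes\varepsilon_{bb}
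+\lambda\sum_{a>b}\bigl(\varepsilon_{ab}\otimes\varepsilon_{ba}
-q^{\rho_a-\rho_b}\varepsilon_{ab}\otimes\varepsilon_{a'b'}\bigr),\qquad \Rc=PR,\\
D=\sum_aq^{\rho_a}\varepsilon_{aa},\qquad \gamma=\sum_aq^{\rho_a}v_{a'}\otimes v_a,\qquad
\gamma^\vee=\sum_aq^{\rho_a}v^*_{a'}\otimes v^*_a,\qquad \Gamma=\gamma\gamma^\vee .
\end{gather*}
We use the following standard facts \cite{FRT,KS}. The matrix $\Rc$ is symmetric in the
basis $v_a\otimes v_b$, one has $R(q)^{-1}=R(q^{-1})$, and
\begin{equation}\label{BMW}
\Rc-\Rc^{-1}=\lambda(1-\Gamma),\quad \Rc\gamma=q^{-N}\gamma,\quad
\gamma^\vee\Rc=q^{-N}\gamma^\vee,\quad \lambda\,\gamma^\vee\gamma=(1-q^{-n})(q+q^N).
\end{equation}
The FRT Hopf algebra is defined by
\begin{equation}\label{FRT}
\Rc\,T_1T_2=T_1T_2\Rc,\qquad T_1T_2\gamma=\gamma,\qquad \gamma^\vee T_1T_2=\gamma^\vee .
\end{equation}
It is a flat deformation of $\OO({\rm O}(n))$. Indeed, it maps to the torsion-free dual
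of $U_h(\so(n))$, and modulo $h$ this map is Taylor expansion at the identity. A second
map is obtained by translating with a numerical solution of \eqref{FRT} of determinant
$-1$, namely $-1$ for odd $n$ and the exchange of the two middle $v_a$ for even $n$. The
pair of maps is injective modulo $h$, so Lemma~\ref{L2} applies.

Our basic objects are
\[
S=\tfrac12(\Rc+\Rc^{-1}),\qquad \RR=PS=\tfrac12\bigl(R(q)+R(q^{-1})_{21}\bigr).
\]
For $k<k'$ let $p_k=e_{kk}+e_{k'k'}$ and $j_k=e_{k'k}-e_{kk'}$, so that $j_kv_k=-iv_k$
and $j_kv_{k'}=iv_{k'}$. The formula for $R$ gives
\begin{equation}\label{RR}
\RR=1+(\cos h-1)\sum_{k<k'}p_k\otimes p_k+\frac{\sin h}{h}\bigl(W-D_1W^{t_2}D_1^{-1}\bigr),
\end{equation}
where $t_2$ transposes the second factor and
\[
W=ih\sum_{a,b}\sgn(a-b)\,(\varepsilon_{aa}\otimes\varepsilon_{bb})P
=h\sum_{k<k'}(j_k\otimes f_k-f_k\otimes j_k)P,\qquad f_k=\tfrac12p_k+\sum_{k<a<k'}e_{aa}.
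\]
For odd $N$ the plane with $k'=k+1$ has $\rho_k=0$, and its contribution cancels in
\eqref{RR}. We drop it from $W$. Using
$(e_{ab}\otimes e_{cd})P=e_{ad}\otimes e_{cb}$ and \eqref{hz}, we find
\begin{equation}\label{WD}
W=z\sum_{k=0}^\ell\eta_k\sideset{}{'}\sum_{k\le a\le k'}
\bigl(E_{k'a}\wedge E_{ak}-E_{ka}\wedge E_{ak'}\bigr),\qquad
D=\exp\Bigl(-z\sum_{k=0}^\ell\rho_k\eta_kJ_{kk'}\Bigr),
\end{equation}
where the prime on the sum gives weight $\frac12$ to $a=k$ and $a=k'$. Therefore
$D\in A[[z]]$ and $\RR\in(A\otimes A)[[z]]$: both are real and regular under every
contraction. Moreover
\begin{equation}\label{par}
D(-z)=D^t=D^{-1},\qquad \RR(-z)=\RR_{21},\qquad \RR=1+r+O(z^2),
\end{equation}
where
\begin{equation}\label{r}
r=W-W^{t_2}=z\sum_{k=0}^{\ell}\eta_k\sum_{k<a<k'}J_{ak'}\wedge J_{ka}.
\end{equation}
For $N=4$ this is the $r$-matrix of \cite{LBC,GH}, with $\eta_1=\sqrt{\om_1\om_4}$.

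\subsection{Reflection Matrices}

Let $\mu=\min(m,n-m)$ and $\alpha=q^\nu-q^{-\nu}$. Define $K$ by
\[
Kv_k=v_{k'},\quad Kv_{k'}=v_k+\alpha v_{k'}\quad(k<\mu),\qquad
Kv_b=\sgn(\nu)\,q^{|\nu|}v_b\quad(\mu\le b\le N-\mu).
\]
Then $K^2=\alpha K+1$. Matrices of this kind are known \cite{NS,AM}. We verify their
properties because the exact constants are needed.

\begin{lemma}\label{L3}
With $K_1=K\otimes1$,
\begin{equation}\label{RE}
\Rc K_1\gamma=q(K_1-\alpha)\gamma,\qquad \lambda\,\gamma^\vee K_1\gamma=\alpha(q+q^N),
\qquad [\Rc K_1\Rc,K_1]=0 .
\end{equation}
\end{lemma}

\begin{proof}
We allow all $n\ge0$ and $0\le m\le n$, the case $n=0$ being trivial. The second
identity follows from the first by applying $\gamma^\vee$ and \eqref{BMW}. We prove the
other two by induction on $\mu$, with $\nu$ fixed. If $\mu=0$, then $K$ is a scalar with
$K^2=q^n$, and both hold.

Let $\mu>0$. Write $+$ and $-$ for $v_0$ and $v_N$. Let $u$ lie in
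$\tilde V=\langle v_1,\dots,v_{N-1}\rangle$, and mark the objects attached to $\tilde V$
with a tilde. Put $\rho=\rho_0$ and $g=\lambda(1-q^{-2\rho})$. Then
$\gamma=q^\rho\ket{-,+}+\tilde\gamma+q^{-\rho}\ket{+,-}$ and
\begin{align*}
&\Rc\ket{\pm,\pm}=q\ket{\pm,\pm},\qquad \Rc\ket{u,+}=\ket{+,u},\qquad
\Rc\ket{-,u}=\ket{u,-},\\
&\Rc\ket{+,u}=\ket{u,+}+\lambda\ket{+,u},\qquad \Rc\ket{u,-}=\ket{-,u}+\lambda\ket{u,-},\\
&\Rc\ket{-,+}=q^{-1}\ket{+,-},\qquad
\Rc\ket{+,-}=q^{-1}\ket{-,+}+g\ket{+,-}-\lambda q^{-\rho}\tilde\gamma,\\
&\Rc w=\tilde{\Rc}w-\lambda q^{-\rho}\,\tilde\gamma^\vee(w)\ket{+,-},\qquad
w\in\tilde V\otimes\tilde V .
\end{align*}
By induction $\lambda\tilde\gamma^\vee K_1\tilde\gamma=\alpha(q+q^{2\rho-1})$. Hence
\[
\Rc K_1\gamma=q^{1+\rho}\ket{+,+}+q(K_1-\alpha)\tilde\gamma+q^{1-\rho}\ket{-,-}
-\alpha q^{1-\rho}\ket{+,-}=q(K_1-\alpha)\gamma .
\]
For $L=\Rc K_1\Rc$ the same formulas give
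\begin{align*}
&L\ket{u,+}=\ket{u,-},\qquad L\ket{+,+}=\ket{+,-},\qquad L\ket{-,+}=\ket{-,-},\\
&L\ket{+,u}=\ket{+,Ku}+\lambda\ket{u,-},\qquad L\ket{-,u}=\ket{-,Ku}+\lambda\ket{Ku,-},\\
&L\ket{u,-}=\ket{u,+}+\lambda\ket{+,u}+\alpha\ket{u,-}+\lambda\ket{-,Ku}+\lambda^2\ket{Ku,-},\\
&L\ket{+,-}=\ket{+,+}+\alpha(q^2-qg)\ket{+,-}+qg\ket{-,-}
-\lambda q^{1-\rho}K_1^{-1}\tilde\gamma,\\
&L\ket{-,-}=\ket{-,+}+qg\ket{+,-}+q^2\alpha\ket{-,-}-\lambda q^{1-\rho}\tilde\gamma .
\end{align*}
So $Z=[L,K_1]$ kills $\ket{u,+}$, $\ket{+,u}$, $\ket{+,+}$ and $\ket{+,-}$. Also
$Z\ket{u,-}=\lambda\ket{-,(K^2-\alpha K-1)u}=0$. Since $ZK_1+K_1Z=\alpha Z$, the kernel
of $Z$ is stable under $K_1$. It therefore contains $\ket{-,u}$, $\ket{-,+}$ and
$\ket{-,-}$ as well. The matrix $Z$ is antisymmetric in the basis $v_a\otimes v_b$, so
only its diagonal block on $\tilde V\otimes\tilde V$ remains. That block of $L$ is
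$\tilde L$, so that block of $Z$ is $\tilde Z=0$.
\end{proof}

The matrix $\JJ=(K-\alpha/2)/\cos\nu h$ is an involution. In the Cartesian basis it reads
\begin{equation}\label{J}
\JJ=\sum_{k<\mu}\Bigl(\frac{E_{kk}-E_{k'k'}}{\cos\nu h}
+\frac{\tan\nu h}{h}\,z\,\eta_kJ_{kk'}\Bigr)+\sgn(\nu)\sum_{b=\mu}^{N-\mu}E_{bb}.
\end{equation}
The value $k=\ell+1$ occurs only for $\nu=0$, when the term with $\eta_k$ is absent.
Thus $\JJ\in A[[z]]$, $\JJ(0)=\Theta$ and $\JJ(-z)=\JJ^t$.

We now replace \eqref{RE} by relations that can be contracted. Write
$(Y\otimes Y')\cdot X=YXY'^t$ and
\[
\mathcal P=\sum_{a,b}\frac{\om_{0N}}{\om_{ab}}\,E_{ab}\otimes E_{ba},\qquad
\mathcal Q=\sum_{a,b}\frac{\om_{0N}}{\om_{ab}}\,E_{ab}\otimes E_{ab},
\]
where the fractions are monomials in the $\om_m$.

\begin{proposition}\label{P4}
If $T$ satisfies \eqref{FRT}, then $X=T\JJ T^{-1}$ satisfies
\begin{subequations}\label{X}
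\begin{align}
X^2&=1,\label{Xa}\\
\tr(D^{-2}X)&=\frac{\tan\nu h}{\sin h}\,(\cos h+\cos Nh),\label{Xb}\\
\RR\cdot(XD^{-1})&=\cos h\;DX^t-\tan\nu h\,(\sin Nh-\sin h)\,D,\label{Xc}\\
[\RR_{21}X_2\RR,\,X_1]&=z^2\,\frac{\sin h\,\tan\nu h}{h^2}\,
\bigl[\,2\mathcal P\RR+(\cos h-\cos Nh)D_2\mathcal QD_2,\ X_1\bigr].\label{Xd}
\end{align}
\end{subequations}
All the coefficients of these relations lie in $B[[z]]$.
\end{proposition}

\begin{proof}
Take first $X=\JJ$, and put $U=1-\Gamma$ and $\tau=\gamma^\vee X_1\gamma$. We have
\[
\Rc=S+i\sin h\;U,\qquad K=\cos\nu h\;X+i\sin\nu h,
\]
where $S,U,X,\gamma,\gamma^\vee$ are real. Using $\Rc\gamma=q^{-N}\gamma$, the imaginary
and real parts of the first identity in \eqref{RE} are
\begin{equation}\label{e1}
\tau\sin h=\tan\nu h\,(\cos h+\cos Nh),\qquad
SX_1\gamma=\cos h\,X_1\gamma-\tan\nu h\,(\sin Nh-\sin h)\gamma .
\end{equation}
The real part of the third identity says that $X_1$ commutes with
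\[
SX_1S-\sin^2h\;UX_1U-2\sin h\,\tan\nu h\;SU .
\]
Here $SU=S-\cos Nh\;\Gamma$ and $UX_1U=X_1-(\Gamma X_1+X_1\Gamma)+\tau\Gamma$. The
anticommutator commutes with $X_1$ because $X^2=1$. Substituting $\tau$ gives
\begin{equation}\label{e2}
[SX_1S,X_1]=\sin h\,\tan\nu h\,\bigl[\,2S+(\cos h-\cos Nh)\Gamma,\ X_1\bigr].
\end{equation}

For $X=T\JJ T^{-1}$ we have $X_1=(T_1T_2)\JJ_1(T_1T_2)^{-1}$. The matrix $T_1T_2$
commutes with $S$ and fixes $\gamma$ and $\gamma^\vee$, so \eqref{e1} and \eqref{e2}
persist.

Finally identify $u\otimes w$ with the matrix $uw^t$. Then $P$ is transposition,
$\gamma=D^{-1}$ and $\gamma^\vee=\tr(D^{-1}\,\cdot\,)$, which turns \eqref{e1} into
\eqref{Xb} and \eqref{Xc}. The identities $SX_1S=\RR_{21}X_2\RR$, $h^2P=z^2\mathcal P$
and $h^2\Gamma=z^2D_2\mathcal QD_2$ turn \eqref{e2} into \eqref{Xd}. All the scalar
functions of $h$ in \eqref{X} are even power series.
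\end{proof}

\section{Real Cayley--Klein Lie Bialgebras}\label{s4}

In this section $z$ and the $\om_m$ are real numbers.

\begin{theorem}\label{T1}
The algebra $\so_\om(N+1)$ has a real non-triangular $r$-matrix for which
$\hh^{(1)},\dots,\hh^{(N)}$ are all coisotropic if and only if \eqref{adm} holds. In that
case \eqref{r}, with $z\ne0$, is one. If all $\om_m\ne0$, every such $r$-matrix has the
form \eqref{r} for some $z$ and some signs of the $\eta_k$. Among the $3^N$ geometries,
the number satisfying \eqref{adm} is
\[
\mathcal N_N=\tfrac17\bigl(5\cdot3^N+2^{\lfloor N/2\rfloor}\,3^{\,2+(N\bmod 2)}\bigr).
\]
\end{theorem}

\begin{table}[ht]
\centering
\caption{\small CK geometries with a real non-triangular $r$-matrix that is coisotropic
for all their spaces.}
\medskip
\begin{tabular}{lrrrrrr}
\hline
$N$&3&4&5&6&7&8\\
\hline
$3^N$&27&81&243&729&2187&6561\\
$\mathcal N_N$&27&63&189&531&1593&4707\\
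\hline
\end{tabular}
\end{table}

The proof occupies the next three subsections. Call a bivector \emph{separated} if it
is a combination of terms $J_{cd}\wedge J_{ab}$ with $b\le c$.

\subsection{The Coisotropy Conditions}\label{s41}

\emph{All the $\hh^{(m)}$ are coisotropic if and only if $r$ is the sum of a separated
and an invariant bivector.}

Coisotropy of $\hh^{(m)}$ means that the component $r^{(m)}$ of $r$ in
$\Lambda^2\ft^{(m)}$ is $\hh^{(m)}$-invariant. A bivector is separated exactly when all
these components vanish. This proves sufficiency.

For necessity write $\ft^{(m)}=V_1\otimes V_2$, with $J_{ac}=u_a\otimes w_c$ for
$a<m\le c$. The two summands of $\hh^{(m)}$ act on $V_1$ and on $V_2$, respectively. The
first acts by $J_{ab}u_a=\om_{ab}u_b$ and $J_{ab}u_b=-u_a$. Let
$\beta=\sum\beta^{ab}u_a\otimes u_b$ be invariant.
\begin{itemize}
\item If $\beta$ is symmetric, the components $u_a\otimes u_a$ and $u_a\otimes u_b$ of
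$J_{ab}\beta=0$ give $\beta^{ab}=0$ and $\beta^{bb}=\om_{ab}\beta^{aa}$. So $\beta$ is a
multiple of the invariant $\sum_a\om_{0a}u_a\otimes u_a$.
\item If $\beta$ is antisymmetric, the component $u_a\otimes u_c$ with $c\ne a,b$ gives
$\beta^{bc}=0$. So $\beta$ is a multiple of $u_0\wedge u_1$. For $m\ge3$, applying
$J_{12}$ gives $\om_2\beta=0$.
\end{itemize}
The case of $V_2$ follows by reversing the indices. Since
$\Lambda^2\ft^{(m)}=(\Lambda^2V_1\otimes S^2V_2)\oplus(S^2V_1\otimes\Lambda^2V_2)$, we
conclude that $r^{(m)}=\sigma I^{(m)}+\bar\sigma\bar I^{(m)}$, where
\[
I=\sum_{c\ge2}\om_{cN}J_{0c}\wedge J_{1c},\qquad
\bar I=\sum_{a\le N-2}\om_{0a}J_{a,N-1}\wedge J_{aN}.
\]
The numbers $\sigma$ and $\bar\sigma$ can be taken to be the coefficients of
$J_{0N}\wedge J_{1N}$ and $J_{0,N-1}\wedge J_{0N}$ in $r$, so they do not depend on $m$.
Hence $r-\sigma I-\bar\sigma\bar I$ is separated.

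The case $m=N\ge3$ gives $\sigma\om_2=0$. If $\om_2=0$, then $I$ is invariant, because
it is $\hh^{(2)}$-invariant and $\ft^{(2)}$ is abelian. Thus $\sigma I$ is always
invariant, and so is $\bar\sigma\bar I$ by symmetry.

\subsection{The Schouten Bracket}\label{s42}

The trivector
\[
\phi=\sum_{a<b<c}\om_{0a}\,\om_{cN}\,J_{ab}\wedge J_{ac}\wedge J_{bc}
\]
is invariant. For non-zero $\om_m$ it is a multiple of the Cartan trivector, and the
general case follows by continuity. We claim: \emph{a separated $r$-matrix satisfies
$[[r,r]]=C\phi$ for some number $C$.}

The generator $J_{0N}$ does not occur in a separated $r$. By \eqref{Sch}, the terms of
$[[r,r]]$ that contain it are
\begin{equation}\label{top}
-J_{0N}\wedge\sum_{b=1}^{N-1}F_b\wedge H_b,\qquad F_b=r(\xi^{bN}),\quad H_b=-r(\xi^{0b}).
\end{equation}
Here $F_b$ involves only indices $\le b$, and $H_b$ only indices $\ge b$. So the sum is
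separated.

Choose $C$ so that $J_{01}\wedge J_{0N}\wedge J_{1N}$ does not occur in the invariant
$\psi=[[r,r]]-C\phi$, and suppose that $\psi\ne0$. Give $J_{ab}$ the degree $b-a$. The
operator ${\rm ad}\,J_{b,b+1}$ is the sum of its value at $\om=0$, which has degree
$+1$, and a part of degree $-1$. Hence the top-degree part $\psi_0$ of $\psi$ is
invariant under $\mathfrak n=\so_{0,\dots,0}(N+1)$, the algebra of strictly triangular
matrices.

Contraction with $\psi_0$ is an $\mathfrak n$-module map
$\mathfrak n^*\to\Lambda^2\mathfrak n$, and $\xi^{0N}$ generates $\mathfrak n^*$. The image
$w$ of $\xi^{0N}$ is therefore non-zero. It is separated by \eqref{top}. It is killed by
$J_{b,b+1}$ for $1\le b\le N-2$, since $\xi^{0N}$ is.

Take a non-zero weight component of $w$, and let $d_j\in\{0,1\}$ be the number of
factors crossing $j$ in each of its monomials. By $\mathfrak{sl}_2$ theory in
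$\Lambda^2\mathfrak{sl}(n)$, we have $2d_j\ge d_{j-1}+d_{j+1}$ for $2\le j\le N-1$. If one
of these $d_j$ vanished, all of $d_1,\dots,d_N$ would. So they equal $1$, and the
component has the form
\[
\sum_{a<b<d}c_b\,J_{ab}\wedge J_{bd},\qquad\text{with fixed }a\in\{0,1\},\ d\in\{N-1,N\}.
\]
Set $c_a=c_d=0$. Applying $J_{b,b+1}$ gives $(c_b-c_{b+1})J_{a,b+1}\wedge J_{bd}$, so
$c_1=\dots=c_{N-1}$. This common value is zero if $a=1$ or $d=N-1$. If $(a,d)=(0,N)$, it
is zero by the choice of $C$. This contradiction proves the claim.

\subsection{The Reality Constraints}

The following reduction holds for every $N\ge2$. Let $r$ be real and separated, with
$[[r,r]]=C\phi$ and $C\ne0$. By \eqref{top},
\[
\sum_{b=1}^{N-1}F_b\wedge H_b=C\sum_{b=1}^{N-1}J_{0b}\wedge J_{bN}.
\]
The right-hand side has rank $2(N-1)$, so the $F_b,H_b$ form a basis of the span of the
$J_{0b},J_{bN}$. Consequently
\[
r=\sum_{1\le a\le b\le N-1}u_{ab}\,J_{bN}\wedge J_{0a}+\tilde r,\qquad u^2=C\cdot1 .
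\]
Here $u$ is a triangular matrix, and $\tilde r$ is a separated bivector of the CK
subalgebra $\tilde{\mathfrak g}$ with indices $1,\dots,N-1$. In particular
\begin{equation}\label{pos}
C=u_{11}^2>0 .
\end{equation}

Let $1\le a<b\le N-1$. In \eqref{Sch}, only the bracket $[J_{aN},J_{bN}]$ contributes to
$J_{0a}\wedge J_{0b}\wedge J_{ab}$, and only $[J_{0a},J_{0b}]$ contributes to
$J_{ab}\wedge J_{aN}\wedge J_{bN}$. Comparison with $C\phi$ gives
\[
\om_{bN}(u_{aa}u_{bb}-C)=0,\qquad \om_{0a}(u_{aa}u_{bb}-C)=0 .
\]
Suppose that $\om_N\ne0$ or $\om_1\ne0$. Taking $b=N-1$ or $a=1$, respectively, shows
that the diagonal entries of $u$ are equal. Since $u$ is diagonalizable, $u=z\cdot1$
with $z^2=C$.

For any $\om$, the bivector $z\sum_bJ_{bN}\wedge J_{0b}$ is
$\tilde{\mathfrak g}$-invariant by \eqref{CK}. By \eqref{Sch} its Schouten bracket is
$z^2(\phi-\om_1\om_N\tilde\phi)$, where $\tilde\phi$ is the trivector of
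$\tilde{\mathfrak g}$. So, when $u=z\cdot1$,
\begin{equation}\label{rec}
[[r,r]]=z^2\phi\quad\Longleftrightarrow\quad
[[\tilde r,\tilde r]]=z^2\om_1\om_N\,\tilde\phi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
If \eqref{adm} holds, repeated use of \eqref{rec} shows that the separated bivector
\eqref{r} has Schouten bracket $z^2\phi\ne0$. By Section~\ref{s41}, all the $\hh^{(m)}$
are coisotropic.

Conversely, by Sections~\ref{s41} and \ref{s42} we may assume that $r$ is separated and
$[[r,r]]=C\phi$ with $C\neq0$. Then $C>0$ by \eqref{pos}. If $\pi_k\ne0$ for some
$k\le\ell$, the reduction can be applied $k$ times. It leads to the same equation on the
indices $k,\dots,k'$, with constant $C\pi_k$. As $k'-k\ge2$, \eqref{pos} gives
$\pi_k>0$.

If all $\om_m\ne0$, there are no invariant bivectors, and each step fixes one layer of
\eqref{r} up to sign. The process ends at an algebra of dimension at most one, which
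proves uniqueness.

Of the nine sign choices for $(\om_1,\om_N)$, five have zero product and two have
positive product. Hence $\mathcal N_N=5\cdot3^{N-2}+2\mathcal N_{N-2}$, with
$\mathcal N_2=9$ and $\mathcal N_3=27$. The stated formula solves this recursion.
\end{proof}

\section{Noncommutative Cayley--Klein Spaces}\label{s5}

\subsection{Quantization to All Orders}

Let $(\om,\eta)$ be admissible and let $z$ be formal. Take $\RR$, $D$ and $\JJ$ from
\eqref{RR}, \eqref{WD} and \eqref{J}, with $h^2=z^2\om_1\cdots\om_N$. The \emph{quantum
CK group} $\GG_\om$ is the $\mathbb R[[z]]$-algebra generated by the entries of
$T=\sum T_{ab}E_{ab}$, with relations
\begin{equation}\label{T}
\RR\,T_1T_2=T_2T_1\RR,\qquad T^tDT=D,\qquad TD^{-1}T^t=D^{-1}.
\end{equation}
The \emph{noncommutative CK space} $\Sz$ is the $\mathbb R[[z]]$-algebra generated by
the entries of $X=\sum X_{ab}E_{ab}$, with relations \eqref{X} and \eqref{ptr}. As in
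\cite{GH}, the factor $z$ is kept inside $r$ and the Poisson brackets.

\begin{theorem}\label{T2}
Let $N\ge3$, let $(\om,\eta)$ be admissible, and let $1\le m\le N$.
\begin{enumerate}
\item[(i)] $\GG_\om$ is a Hopf algebra with the matrix coproduct. It is a flat
deformation of $\OO(G_\om)$ and quantizes the Sklyanin bracket
$\{T_1,T_2\}=[T_1T_2,r]$ of \eqref{r}.
\item[(ii)] $\Sz$ is a flat deformation of $\OO(M^{(m)}_\om)$. The map
\begin{equation}\label{emb}
X\longmapsto T\,D^{-1/2}\JJ D^{1/2}\,T^{-1}
\end{equation}
embeds it in $\GG_\om$ as a left coideal subalgebra, with coaction $X\mapsto TXT^{-1}$.
It quantizes the projected Sklyanin bracket $\{X_1,X_2\}=[[X_2,r],X_1]$, whose linear
part at $\Theta$ is $\hh^{(m)}_\perp$.
\item[(iii)] There is an anti-automorphism $\iota$ of $\GG_\om$ with $\iota(z)=-z$ and
$\iota(T_{ab})=T_{ab}$. It fixes the entries of the symmetric matrix
\begin{equation}\label{x}
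x=\tfrac12\bigl(XD^{-1}+DX^t\bigr),
\end{equation}
and these entries generate $\Sz$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\GG$ be defined by \eqref{T} over $B[[z]]$. Modulo $z$ it is $\OO(G)$. Over the
field $\mathbb F=\mathbb C(s_1,\dots,s_N)$ the relations \eqref{FRT} imply \eqref{T}. So
$\GG$ maps to the FRT algebra over $\mathbb F[[z]]=\mathbb F[[h]]$. Modulo $z$ this map is
$\OO(G)\to\OO(G)\otimes_B\mathbb F$, which is injective by Lemma~\ref{L1}. By
Lemma~\ref{L2}, $\GG$ embeds in the FRT algebra and has no $z$-torsion.

The matrix coproduct and counit preserve \eqref{T}. The FRT antipode
$T\mapsto T^{-1}=D^{-1}T^tD$ preserves $\GG$. Thus $\GG$ is a Hopf algebra.

The $z$-adic filtration of $\GG/z^p\GG$ has quotients $\OO(G)$, which are flat over $B$.
The corresponding exact sequences therefore stay exact under any change of the base
ring. In particular $\GG_\om$ is a flat deformation of $\OO(G_\om)$. The Poisson bracket
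follows from $\RR=1+r+O(z^2)$.

(ii) The matrix $D^{-1/2}\otimes D^{-1/2}$ commutes with $\Rc$ and fixes $\gamma$ and
$\gamma^\vee$. So $TD^{-1/2}$ satisfies \eqref{FRT} whenever $T$ does. By
Proposition~\ref{P4}, the matrix \eqref{emb} satisfies \eqref{X} in the FRT algebra,
hence in $\GG$, and hence in $\GG_\om$.

We check \eqref{ptr}. Let $\om_j=0$. Give degree $1$ to $z$ and to the $T_{ab}$ that
cross $j$, degree $-1$ to the $E_{ab}$ that cross $j$, and degree $0$ to the rest. This
grades $A_\om$, since the crossing $E_{ab}$ span an ideal of square zero. We have
$h^2=0$, and $\eta_k\ne0$ only if $(k,k')$ crosses $j$. Hence $D$, $\RR$ and $\JJ$ are
polynomial in $z$ and homogeneous of degree $0$, and the relations \eqref{T} are
homogeneous. The image of $\sum_{a<j}(X_{aa}-\Theta_{aa})$ has degree $0$ and vanishes
modulo $z$. Multiples of $z$ have no component of degree $0$, so this image vanishes.

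Thus \eqref{emb} defines a homomorphism $\Sz\to\GG_\om$. Modulo $z$, the relations
\eqref{X} say that $X^2=1$, $\tr X=2\nu$, $X=X^t$, and that the entries commute. So
$\Sz/z\Sz=\OO(M^{(m)}_\om)$, and the homomorphism reduces to the injection of
Lemma~\ref{L1}. Lemma~\ref{L2} gives injectivity and flatness.

The coproduct of \eqref{emb} is $TXT^{-1}$, with $T$ in the first tensor factor and $X$
in the second. This is the coideal property. Since \eqref{emb} is an algebra map, the
Poisson bracket is the projection of the Sklyanin bracket, and so its linear part is
$\hh_\perp^{(m)}$. Its explicit form is the first-order term of \eqref{Xd}.

(iii) By \eqref{par}, reversing products and changing the sign of $z$ sends the
relations \eqref{T} to their flipped or transposed versions. So $\iota$ exists. We have
$XD^{-1}=T\Xi T^t$ with $\Xi=D^{-1/2}\JJ D^{-1/2}$, and $\Xi(-z)=\Xi^t$. Hence $\iota$
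sends $XD^{-1}$ to its transpose $DX^t$ and fixes $x$. Finally, $x\equiv X$ modulo $z$,
so its entries generate $\Sz$.
\end{proof}

The antilinear extension of $\iota$ is a $*$-structure with $z^*=-z$, for which the
coordinates $T_{ab}$ and $x_{ab}$ are self-adjoint.

\subsection{The Non-semisimple Geometries}

For an expression quadratic in the generators, let $\Sym$ replace each product $uw$ by
$\frac12(uw+wu)$. The next result covers 55 of the 63 cases with $N=4$.

\begin{theorem}\label{T3}
Let $(\om,\eta)$ be admissible with $\om_1\cdots\om_N=0$. Then $\GG_\om$ has the
presentation
\begin{equation}\label{symT}
[T_1,T_2]=\Sym\,[T_1T_2,r],\qquad \Sym(T^tT)=\Sym(TT^t)=1 .
\end{equation}
The algebra $\Sz$ is presented by the entries of $x=x^t$ with the relations
\begin{equation}\label{symx}
[x_1,x_2]=z\sum_{k=0}^\ell\eta_k\sum_{k<a<k'}\Sym\bigl([J_{ka},x]\wedge[J_{ak'},x]\bigr),
\qquad \Sym(x^2)=1,\qquad \tr x=2\nu,
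\end{equation}
together with \eqref{ptr} for $x$. Over $\mathbb R[z]$, the algebras with these
presentations are free modules, with bases that lift bases of the classical algebras.
They can therefore be specialized to any real value of $z$.
\end{theorem}

\begin{proof}
Let $\GG_{\bf 1}$ be the quantum group with all $s_m=1$, so that its parameter is $h$.
For each relation in \eqref{symT} and \eqref{symx}, let $e\in\GG_{\bf1}$ be an entry of
the difference of the two sides. The map $\iota$ is the identity modulo $h$, and
$\GG_{\bf1}$ has no $h$-torsion. Hence
\[
e\in h^p\GG_{\bf1}\ \text{ and }\ \iota(e)=(-1)^{p+1}e\quad\Longrightarrow\quad
e\in h^{p+1}\GG_{\bf1}.
\]
For a commutation relation, $e\in h^2\GG_{\bf1}$ by Theorem~\ref{T2}. Also
$\iota(e)=-e$, because commutators are odd and symmetrized products are even. So
$e\in h^3\GG_{\bf1}$. For the other relations, $e\in h\GG_{\bf1}$ and $\iota(e)=e$, so
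$e\in h^2\GG_{\bf1}$.

Let $\GG_s$ be defined by \eqref{T} over $\mathbb C[s_1,\dots,s_N][[z]]$. It is a flat
deformation of a flat $\mathbb C[s_1,\dots,s_N]$-algebra, so the $s_m$ are not zero
divisors in it. The assignment $h\mapsto zs_{0N}$, $T_{ab}\mapsto s_{ab}T_{ab}$ defines
a homomorphism $\GG_{\bf1}\to\GG_s$, which sends $x_{ab}$ to $s_{ab}x_{ab}$. Let
$e_s\in\GG_s$ be the CK version of $e$. Then
\[
s_{ab}s_{cd}\,e_s\in s_{0N}^3\,\GG_s\qquad\text{or}\qquad s_{ab}\,e_s\in s_{0N}^2\,\GG_s,
\]
according to the type of relation. Every $s_{ab}$ divides $s_{0N}$, so
$e_s\in s_{0N}\GG_s$ in both cases. In the same way $x_{aa}-X_{aa}\in s_{0N}\GG_s$.

Now specialize the $s_m$ to values that give $(\om,\eta)$. Then $s_{0N}=0$, so all the
stated relations hold in $\GG_\om$. The algebras they present thus map to $\GG_\om$ and
to $\Sz$, and the maps are bijective modulo $z$. They are injective by Lemma~\ref{L2}
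and surjective by completeness.

Finally, fix $j$ with $\om_j=0$. The relations are homogeneous for the grading used in
the proof of Theorem~\ref{T2}. The algebras over $\mathbb R[z]$ are thus non-negatively
graded with $\deg z=1$. They embed in their completions, and so have no $z$-torsion. A
homogeneous lift of a homogeneous basis modulo $z$ is then an $\mathbb R[z]$-basis.
\end{proof}

\begin{corollary}\label{C}
If $\om_m=0$, then $\Sz$ is the enveloping algebra of $\hh^{(m)}_\perp$. In other words,
the first-order relations are exact.
\end{corollary}

\begin{proof}
Here $M^{(m)}_\om$ is the affine space with coordinates $\xi^{ab}=x_{ab}/2$, where
$a<m\le b$. Use the grading with $j=m$. The entries of $x$ that do not cross $m$ have
degree $0$, so they equal those of $\Theta$ exactly. A commutator of two coordinates has
degree $2$ and contains the factor $z$ by \eqref{symx}. It is therefore linear in the
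coordinates and equals the bracket of $\hh_\perp^{(m)}$. The resulting map from the
enveloping algebra is bijective modulo $z$, hence bijective by Lemma~\ref{L2} and
completeness.
\end{proof}

For $N=4$ and $m=1,4$, this exactness was pointed out in \cite{GH}.

\section{Kinematical Applications}\label{s6}

\subsection{Planes in $\kappa$-Euclidean Space}

Take $\om=(0,1,\dots,1)$, so that $\eta_k=0$ for $k\ge1$ and $x_{00}=1$. For
$1\le a,b\le N$ put $y_a=x_{a0}/2$ and $Q_{ab}=(\delta_{ab}-x_{ab})/2$. Classically, $Q$
projects onto the normal space of an affine $(m-1)$-plane, and $y$ is the point of the
plane nearest to the origin. The generator $J_{0e}$ acts by $y_a\mapsto Q_{ae}$ and
$Q\mapsto0$, while $J_{eN}$ acts by rotation. Theorem~\ref{T3} gives the exact relations
\begin{gather*}
[y_a,y_b]=z(\delta_{bN}y_a-\delta_{aN}y_b),\qquad [Q_{ab},Q_{cd}]=0,\\
[y_a,Q_{bc}]=z\bigl((\delta_{bN}-Q_{bN})Q_{ac}+(\delta_{cN}-Q_{cN})Q_{ab}\bigr),\\
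Q^2=Q=Q^t,\qquad \tr Q=N+1-m,\qquad \Sym(Qy)=y .
\end{gather*}
For $m=1$ we have $Q=1$ and recover the $\kappa$-Minkowski relations.

\subsection{Space-like Deformations in $(3+1)$ Dimensions}

Class A of \cite{GH} has $\om=(-\Lambda,-1/c^2,1,1)$, where $\Lambda\le0$ is the
cosmological constant and $c$ the speed of light. Thus $\eta_1=\sqrt{-\Lambda}$ and
$h^2=z^2\Lambda/c^2$. The values $\nu=-\frac32$ and $\nu=-\frac12$ give the spacetime and
the space of time-like lines.

For $\Lambda<0$, \eqref{X} with $\nu=-\frac12$ is the complete noncommutative space of
anti-de Sitter worldlines, whose linear part is listed in \cite{GH}. For $c=\infty$,
Corollary~\ref{C} shows that the first-order Newton--Hooke and Galilean spaces of lines
of \cite{GH} receive no corrections.

Class B has $\om=(\Lambda,-1,-1,1)$ with $\Lambda\ge0$, so $\eta_1=\sqrt\Lambda$ and
$h^2=z^2\Lambda$. With $\nu=-\frac32$, the two classes give the space-like anti-de Sitter
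and de Sitter spacetimes asked for in \cite{GH}, with antipodal points identified. These
spacetimes can also be approached through the quantum spheres of \cite{GK2,Gr}.

\section{Conclusions and Outlook}\label{s7}

Condition \eqref{adm} is necessary and sufficient for a CK geometry to have a real
non-triangular $r$-matrix that is coisotropic for all its spaces. Whenever it holds, the
relations \eqref{X} and \eqref{ptr} quantize all these spaces inside one quantum group.
For $N=4$ this gives the $63\times4$ noncommutative spaces of \cite{GH} to all orders.
It also shows that no other real non-triangular $r$-matrix can extend their list.

The following questions are not settled here.

\begin{enumerate}
\item Theorem~\ref{T1} concerns non-triangular coboundary structures. By
Section~\ref{s41}, the triangular ones correspond to separated solutions of
$[[r,r]]=0$. These remain to be classified, as do the non-coboundary structures of the
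contracted algebras.
\item When all $\om_m\ne0$, flatness has been proved for formal $z$ only. Numerical
values of $z$ and Hilbert space representations need a separate study.
\item We have worked with algebras of functions. Closed formulas for the dual quantum
enveloping algebras in a kinematical basis are not derived.
\end{enumerate}

\end{document}
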